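\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\pr}[2]{\langle #1,\,#2\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\To}{\Rightarrow}
\newcommand{\out}{\operatorname{out}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title{Normal-order reduction of $S$-terms is Turing complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Wolfram's conjecture that the combinator $S$ alone is computationally universal. We translate machines and their inputs into $S$-terms whose normal-order reduction simulates the computation with quadratic overhead. The input is encoded letter by letter, while termination and output are read off the left spine by a fixed finite automaton. No reduction sequence shows a wrong output, and every sequence with infinitely many head steps shows the whole output. As a consequence, it is undecidable whether an $S$-term reduces into a certain fixed regular tree language. The proof uses regular tree grammars to control the subterms which, in the absence of $K$, cannot be erased.
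\end{abstract}

\maketitle

\section{Introduction}

Sch\"onfinkel's combinators $S$ and $K$~\cite{schonfinkel} suffice to express every computable function. The fragment built from $S$ alone, with the single rule
\[ S\,x\,y\,z \to x\,z\,(y\,z), \]
looks far weaker. It cannot discard an argument, it has no identity, and its terms never shrink. Nevertheless, it has resisted analysis for half a century; see the survey~\cite{starlings}.

The main known result points towards decidability. Waldmann~\cite{waldmann} proved that the normalizing $S$-terms form a regular tree language, so that normalization is decidable. A universal simulation therefore cannot announce its end by reaching a normal form. On the basis of computer experiments, Wolfram~\cite{centennial} conjectured that $S$ is universal all the same, the computation being carried by a non-terminating reduction. In 2021 he posed the question as the \emph{S Combinator Challenge}~\cite{challenge}. What is asked for is an encoder of inputs, a detector recognizing that the computation has finished, and a decoder of the result, all too simple to do the computing themselves. We know of no published solution.

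In this paper we prove the conjecture. Our encoder is a homomorphism from words to contexts, and our detector and decoder are finite-state. We do not need a reduction strategy designed for the purpose. Normal order works, and so does any other strategy which does not neglect the head redex forever.

Our proof uses grammars resembling Bendkowski's normal-order reduction grammars~\cite{bendkowski}. There, the $SK$-terms normalizing in $n$ steps are described by regular tree grammars whose productions come from running the reduction rules backwards. Ours have a different target, and describe terms which pass their argument, unchanged, to a designated subterm. Every access to a piece of data wraps it in more material that cannot be erased. Our grammars show that the wrapped data still behaves like the original, however many layers it has acquired. Two further ingredients are classical: continuation-passing style~\cite{plotkin}, and environments made of nested pairs, as in the categorical abstract machine~\cite{cam}.

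The paper is organized as follows. Sections~\ref{sec:terms} and~\ref{sec:machines} fix the notation and Section~\ref{sec:main} states the main theorem. In Section~\ref{sec:construction} we construct the encoding. In Section~\ref{sec:analysis} we prove that it is sound and complete, bound the number of reduction steps, and derive the consequences.

\subsection{$S$-terms}\label{sec:terms}
An \emph{$S$-term} is built from $S$ by application, which associates to the left. We write
\[ \pr{x}{y} = S\,x\,y, \qquad S_0 = S, \qquad S_{n+1} = S\,S_n. \]
Thus $S\,x$ applied to $y$ is literally the term $\pr{x}{y}$.

Every $S$-term has the form $t = S\,N_1\ldots N_m$, and we call the $N_i$ its \emph{arguments}. If $m \geq 3$, then $S\,N_1N_2N_3$ is the \emph{head redex} and its contraction is a \emph{head step}. The head redex, when present, is the leftmost outermost one, so a head step is a normal-order step. If $N_i \to^* N_i'$ for all $i$, then $S\,N_1'\ldots N_m'$ is an \emph{internal reduct} of $t$. We use the standardization theorem~\cite{curry-feys,klop} in the following form: \emph{if $t \to^* t'$, then $t$ reduces by head steps to a term of which $t'$ is an internal reduct.}

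The \emph{output} $\out(t) \in \{0,1,2\}^*$ is obtained by reading $N_m,\ldots,N_1$ in this order, that is, from the root down the left spine. We write $b$ for each argument of the form $S_{4+b}\,v$ with $b \in \{0,1,2\}$, and we skip all other arguments.

For regular tree grammars we refer to~\cite{tata}.

\subsection{Two-stack machines}\label{sec:machines}
A \emph{two-stack machine} has finitely many states and stack letters, both numbered from $0$. One of its two stacks is \emph{active}. In each step the machine pops a letter $a$ from the active stack. Then, depending on $a$ and on its state $q$, it prints a word over $\{0,1,2\}$, pushes a word on the active stack, possibly exchanges the two stacks, and enters a new state. On input $w$ it starts in state $0$ with active stack $w\bot$, top first, and inactive stack $\bot$, where $\bot$ is a bottom marker.

We consider only machines which never pop an empty stack. Each run is then infinite and prints a finite or infinite word. Keeping the two halves of the tape on the two stacks, such machines simulate Turing machines with a constant-factor slowdown (cf.~\cite{hopcroft-ullman}). Halting is rendered by printing the result, printing $2$, and idling forever.

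\subsection{Main result}\label{sec:main}

\begin{theorem}\label{th:main}
Given a two-stack machine $\MM$, one can construct an $S$-term $E$ and one-hole contexts $U$ and $D_a$, one for each input letter $a$, with the following properties. For an input $w = a_1\ldots a_m$, let
\[ T_w = U[D_{a_1}[\ldots D_{a_m}[E]\ldots]] \]
and let $\omega$ be the word printed by $\MM$ on $w$.
\begin{enumerate}[(i)]
\item (Soundness) If $T_w \to^* t$, then $\out(t)$ is a prefix of $\omega$.
\item (Completeness) The normal-order reduction of $T_w$ is infinite and consists of head steps. In any reduction of $T_w$ with infinitely many head steps, each finite prefix of $\omega$ is a prefix of $\out(t)$ for all but finitely many terms $t$.
\item (Overhead) The word printed in the first $n$ steps of $\MM$ is a prefix of the output after $O(n(n+m))$ normal-order steps. The implied constant depends only on $\MM$.
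\end{enumerate}
\end{theorem}

\section{Construction}\label{sec:construction}

We work with three auxiliary constants $h_0,h_1,h_2$, which have no reduction rules. At the very end, each $h_b$ is replaced by $S_{4+b}$. Letters standing for terms range over all terms other than these three constants themselves.

\subsection{Trailing arguments}
We cannot erase a term, but we can leave it in an argument position which head reduction never reaches. Call a head step contracting $S\,M_1M_2M_3$ \emph{silent} if neither $M_1$ nor $M_2$ is an auxiliary constant. We write $M \To N$ if $M$ reduces, in zero or more silent head steps, to a term
\[ N\,N_1\ldots N_j \qquad (j \geq 0). \]
We call the $N_i$ \emph{trailing arguments}. The relation $\To$ is transitive, $M\,N \To M$ always holds, and $M \To N$ implies $M\,P \To N$. By our convention on letters, all steps displayed below are silent, except for the printing step~\eqref{eq:print}.

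We put
\[ L = S_1, \qquad R = S_3, \qquad A = L\,S, \qquad y \seq c = \pr{S\,c}{y}, \]
where the semicolon binds weakest and associates to the right. Note that $L\,x = \pr{S}{x}$ and $R\,x = \pr{S_2}{x}$.

\begin{lemma}\label{lem:basic}
The following hold for all terms.
\begin{enumerate}[(i)]
\item $\pr{x}{y}\,u \To x\,u$.
\item $L\,x\,u\,v \To u\,v\,(x\,u\,v)$.
\item $R\,x\,u\,v \To u\,(x\,u)\,v$.
\item $(y_1 \seq \ldots \seq y_n \seq c)\,u \To c\,(y_n(\ldots(y_1\,u)\ldots))$.
\item $\pr{S\,(S\,c)}{y}\,u \To c\,(u\,(y\,u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) takes one step. For (ii), we have $S\,S\,x\,u\,v \to S\,u\,(x\,u)\,v \to u\,v\,(x\,u\,v)$. For (iii), let $e = x\,u$. Then
\[ S\,S_2\,x\,u\,v \to S\,S_1\,u\,e\,v \to S\,S\,e\,(u\,e)\,v \to S\,(u\,e)\,(e\,(u\,e))\,v \To u\,e\,v. \]
Next, $(y \seq c)\,u \to S\,c\,u\,(y\,u) \to c\,(y\,u)\,(u\,(y\,u))$, and (iv) follows by induction on $n$. Taking $S\,c$ in place of $c$ and making one more step gives (v).
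\end{proof}

In other words, a term $c$ can serve as a piece of code acting on a single value $u$. By (iv), code can wrap its value in any number of fixed layers before it continues.

\subsection{Switches}\label{sec:switches}
A \emph{switch} with \emph{first branch} $y$ and \emph{second branch} $x$ is a term which is equal to, or reduces in one silent head step to,
\[ \pr{L\,x}{y} \qquad \text{or} \qquad \pr{R\,y}{x}. \]
Since $L\,z\,u \to \pr{u}{z\,u}$, all terms $L\,z\,(L\,x)$ and $L\,z\,(R\,y)$ are switches. A \emph{selector} is a switch, or a term of the form $L\,x$ or $R\,x$.

\begin{lemma}\label{lem:switch}
Let $P$ be a switch with first branch $y$ and second branch $x$, and let $k$ be a selector.
\begin{enumerate}[(i)]
\item For every $u$ there is a term $N$ such that $P\,u \To u\,(y\,u)\,N$ and $N \To x\,u$. In particular, $P\,u \To u$.
\item $k\,M\,N \To M$ and $S\,k\,M\,N \To N$ for all $M,N$.
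\item $P\,k \To y\,k$ and $P\,(S\,k) \To x\,(S\,k)$.
\end{enumerate}
Each of these reductions takes a bounded number of steps.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic},
\begin{align*}
\pr{L\,x}{y}\,u &\to L\,x\,u\,(y\,u) \To u\,(y\,u)\,(x\,u\,(y\,u)),\\
\pr{R\,y}{x}\,u &\to R\,y\,u\,(x\,u) \To u\,(y\,u)\,(x\,u),
\end{align*}
which proves (i). The first claim of (ii) follows from (i) if $k$ is a switch, and from Lemma~\ref{lem:basic}(ii),(iii) otherwise. The second follows from the first, as $S\,k\,M\,N \to k\,N\,(M\,N)$. Items (i) and (ii) give (iii).
\end{proof}

A switch thus forwards a message to one of its two branches, according to the shape of the message. The message arrives unchanged. Since code acts on a single value, that value must play the roles of both the recipient and the contents of the message. For this purpose we define
\begin{gather*}
\Delta = \pr{R\,S}{S}, \qquad \op{enter} = \pr{A}{L}, \\
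\op{box}(u) = \pr{A}{S\,u}, \qquad \op{ret} = S \seq \pr{R\,S}{S\,A}.
\end{gather*}
Every term $\pr{A}{y} = \pr{L\,S}{y}$ is a switch with first branch $y$. In particular, $\op{box}(u)$ is a selector.

\begin{lemma}\label{lem:send}
The following hold for all terms.
\begin{enumerate}[(i)]
\item $\pr{A}{y}\,u \To u\,(y\,u)$. In particular, $\op{enter}\,u \To u\,(L\,u)$.
\item $\Delta\,u \To u\,(S\,u)\,(S\,u)$.
\item $(L \seq \Delta)\,u \To u\,(S\,(L\,u))$ and $(R \seq \Delta)\,u \To u\,(S\,(R\,u))$.
\item $\op{ret}\,u \To u\;\op{box}(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is an instance of Lemma~\ref{lem:switch}(i). For (ii), we have $\Delta\,u \to R\,S\,u\,(S\,u)$, and Lemma~\ref{lem:basic}(iii) applies.

For (iii), let $t$ be $L\,u$ or $R\,u$, respectively, and let $k = S\,t$. In both cases the term reduces to $\Delta\,t$, and $\Delta\,t \To t\,k\,k$. As $t$ is a selector, $k\,M\,N \To N$ for all $M,N$. Hence
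\begin{align*}
L\,u\,k\,k &\To k\,k\,(u\,k\,k) \To u\,k,\\
R\,u\,k\,k &\To S\,t\,(u\,k)\,k \to R\,u\,k\,(u\,k\,k) \To k\,(u\,k)\,(u\,k\,k) \To u\,k.
\end{align*}

For (iv), let $v = S\,u$, so that $S\,A\,v = \op{box}(u)$. Then
\[ \op{ret}\,u \To \pr{R\,S}{S\,A}\,v \to R\,S\,v\;\op{box}(u) \To S\,u\,(S\,v)\;\op{box}(u) \To u\;\op{box}(u). \qedhere \]
\end{proof}

\subsection{Marks and gates}
Telling $k$ from $S\,k$ gives access to two pieces of data. We also need room for a return address, and a way to keep one piece while descending into the other. Both come from switches which distinguish further kinds of messages. Let
\[ \op{mark}_g = S\,(R\,(S\,\pr{A}{g})), \qquad \op{gate}(Q) = A\,(R\,Q). \]
The term $\op{mark}_g\,u = \pr{R\,(S\,\pr{A}{g})}{u}$ is a switch with second branch $u$. The term $\op{gate}(Q) = L\,S\,(R\,Q)$ is a switch with first branch $Q$.

\begin{lemma}\label{lem:mark}
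Let $Q = \op{mark}_g\,u$.
\begin{enumerate}[(i)]
\item $Q\,(L\,x) \To u\,(L\,x)$ for every $x$.
\item If $W$ is a switch, then $Q\;\op{box}(W) \To g\,\pr{W}{V}$ for some term $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the argument of $Q$. By Lemma~\ref{lem:switch}(i), $Q\,k \To k\,V\,N$, where $V = \pr{\pr{A}{g}}{k}$ and $N \To u\,k$. For every $M$ we have
\[ V\,M \To \pr{A}{g}\,M \To M\,(g\,M). \]
If $k = L\,x$, then $k\,V\,N \To V\,N \To N \To u\,k$. If $k = \op{box}(W)$, put $W' = S\,W\,V = \pr{W}{V}$. Then
\[ k\,V \To V\,W' \To W'\,(g\,W') \To W\,(g\,W') \To g\,W', \]
where the last reduction holds because $W$ is a switch.
\end{proof}

\begin{lemma}\label{lem:gate}
The following hold for all terms.
\begin{enumerate}[(i)]
\item $\op{gate}(Q)\,(S\,z) \To z\,\pr{R\,Q}{S\,z}$.
\item $\op{gate}(Q)\,(S\,(L\,x)) \To Q\,(S\,(L\,x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
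Let $k = S\,z$ and $J = \pr{R\,Q}{k}$. By Lemma~\ref{lem:basic}(ii),(iii),
\[ L\,S\,(R\,Q)\,k \To R\,Q\,k\,J \To S\,z\,(Q\,k)\,J \to z\,J\,(Q\,k\,J), \]
which proves (i). If $z = L\,x$, we continue with $L\,x\,J\,(Q\,k\,J) \To J\,(Q\,k\,J) \To Q\,k$, as $J$ is a switch.
\end{proof}

\subsection{Forwarding grammars}
Let the non-terminal $\CC$ generate all terms other than the three auxiliary constants. For a term $p$, consider the regular tree grammars
\begin{align*}
F_p &:= p \mid \pr{F_p}{\CC} \mid \pr{L\,\CC}{F_p} \mid \pr{R\,F_p}{\CC} \mid \op{mark}_{\CC}\,F_p,\\
G_p &:= p \mid \pr{G_p}{\CC} \mid \pr{L\,G_p}{\CC} \mid \pr{R\,\CC}{G_p}.
\end{align*}
We write $u \rhd_1 p$ if $F_p$ generates $u$, and $u \rhd_2 p$ if $G_p$ generates $u$. Both relations are reflexive and transitive, and both imply that $p$ is a subterm of $u$. Note that $\op{mark}_g\,u \rhd_1 u$ and $\op{mark}_g\,u \rhd_2 u$.

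\begin{prop}\label{prop:forward}
If $u \rhd_1 p$, then $u\,(L\,x) \To p\,(L\,x)$ for every $x$. If $u \rhd_2 p$, then $u\,(S\,k) \To p\,(S\,k)$ for every selector $k$. The number of steps is at most a constant times the height of $u$.
\end{prop}

\begin{proof}
Induction over the derivation of $u$. The second production of each grammar is handled by Lemma~\ref{lem:basic}(i), the third and fourth by Lemma~\ref{lem:switch}(iii), and the last production of $F_p$ by Lemma~\ref{lem:mark}(i). Each production costs a bounded number of steps and adds to the height.
\end{proof}

\begin{example}
Let $u = \op{mark}_g\,\pr{\pr{L\,x}{y}}{v}$. Then $u \rhd_1 y$ and $u \rhd_2 x$. The message $L\,z$ reaches $y$ and the message $S\,(R\,z)$ reaches $x$. The message $\op{box}(W)$, for a switch $W$, starts the code $g$. The subterm $v$ is never consulted.
\end{example}

\subsection{Tree programs}\label{sec:programs}
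Between machines and $S$-terms we place a small programming language. \emph{Programs} $p$ and \emph{trees} $\tau$ are given by
\[ p := \op{print}(b,p) \mid \op{fetch}(\pi,p) \mid \op{jump}(\pi), \qquad \tau := [p] \mid (\tau,\tau), \]
where $b \in \{0,1,2\}$ and $\pi \in \{0,1\}^*$. We write $\tau|_\pi$ for the subtree of $\tau$ at path $\pi$, with $0$ for left and $1$ for right. A program runs in an \emph{environment} $\varepsilon$, which is a tree, as follows.
\begin{enumerate}[(i)]
\item $\op{print}(b,p)$ prints $b$ and continues with $p$ in $\varepsilon$.
\item $\op{fetch}(\pi,p)$ continues with $p$ in $(\varepsilon|_\pi,\varepsilon)$, provided that $\varepsilon|_\pi$ exists.
\item $\op{jump}(\pi)$ continues with $p$ in $\varepsilon$, provided that $\varepsilon|_\pi = [p]$.
\end{enumerate}

Trees will be represented by means of the terms
\begin{align*}
\op{leaf}(c) &= \pr{S\,(S\,c)}{S}, &
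\op{pair}(s) &= \pr{S\,(S\,\op{ret})}{S\,(\op{mark}_{\op{enter}}\,s)},\\
\op{val}(o) &= S\,(L\,o) \seq \op{ret}, &
\op{env}(o) &= L\,(S\;\op{val}(o)) \seq \Delta.
\end{align*}
They are manipulated by the following pieces of code, in which $g$ is the code to be run next:
\begin{align*}
\op{load}(g) &= \op{mark}_g \seq R \seq A \seq \op{enter},\\
\op{left}(g) &= \op{mark}_g \seq R \seq \Delta,\\
\op{right}(g) &= \op{mark}_g \seq R \seq A \seq L \seq \Delta,\\
\op{store}(g) &= \op{mark}_{\op{enter}} \seq S \seq S\,(S\,(S\,\op{ret})) \seq L \seq S \seq S\,(S\,\op{ret}) \seq S \seq L \seq S\,(S\,\Delta) \seq g,\\
\op{call} &= R \seq \Delta.
\end{align*}
Let $\op{go}_\pi(g) = g$ for the empty path, $\op{go}_{0\pi}(g) = \op{left}(\op{go}_\pi(g))$ and $\op{go}_{1\pi}(g) = \op{right}(\op{go}_\pi(g))$. Programs are compiled by
\begin{align*}
\code{\op{print}(b,p)} &= \pr{\code{p}}{h_b},\\
\code{\op{fetch}(\pi,p)} &= \op{load}(\op{go}_\pi(\op{store}(\code{p}))),\\
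\code{\op{jump}(\pi)} &= \op{load}(\op{go}_\pi(\op{call})).
\end{align*}

We define three relations between terms and trees by simultaneous induction on trees.
\begin{enumerate}[(i)]
\item $\op{leaf}(\code{p})$ \emph{represents} $[p]$, and $\op{pair}(s)$ \emph{represents} $(\tau_0,\tau_1)$ if $s$ holds $(\tau_0,\tau_1)$.
\item $u$ \emph{stores} $\varepsilon$ if $u \rhd_1 \op{env}(o)$ for some $o$ representing $\varepsilon$.
\item $u$ \emph{holds} $(\tau,\varepsilon)$ if $u$ stores $\varepsilon$ and $u \rhd_2 o$ for some $o$ representing $\tau$.
\end{enumerate}
Think of a term holding $(\tau,\varepsilon)$ as two registers. One is a cursor $\tau$ moving down a tree, and the other keeps the environment $\varepsilon$ meanwhile. Every tree $\tau$ is represented by the term $\rep(\tau)$ given by
\[ \rep([p]) = \op{leaf}(\code{p}), \qquad \rep((\tau_0,\tau_1)) = \op{pair}\bigl(\pr{L\,\rep(\tau_0)}{\op{env}(\rep(\tau_1))}\bigr). \]

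\subsection{Encoding machines}\label{sec:encoding}
Fix a two-stack machine $\MM$. The \emph{$i$th entry} of a tree is its subtree at path $1^i0$. For a letter $a$, let $\op{sym}_a = [\op{jump}(01^a0)]$. Every tree is a \emph{stack tree} for the empty word. A tree is a stack tree for $a\alpha$ if its entry $0$ is $\op{sym}_a$ and its entry $1$ is a stack tree for $\alpha$.

For each state $q$ and letter $a$ we define a program $p_{q,a}$ below. Let $\op{Row}_q$ be a tree whose $a$th entry is $[p_{q,a}]$. Let $\op{Table}$ be a tree with all the $\op{sym}_a$ and $\op{Row}_q$ as entries, in a fixed order. An environment \emph{encodes} the configuration with state $q$, active stack $\alpha$ and inactive stack $\beta$ if its entries $0,1,2,3$ are, respectively, $\op{Row}_q$, a stack tree for $\alpha$, a stack tree for $\beta$, and $\op{Table}$.

\begin{prop}\label{prop:machine}
The programs $p_{q,a}$ can be chosen so that the following holds. Started in an environment encoding a configuration of a run of $\MM$, the program $\op{jump}(100)$ executes a bounded number of instructions, prints what $\MM$ prints in its next step, and arrives at $\op{jump}(100)$ in an environment encoding the next configuration.
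\end{prop}

\begin{proof}
Let the state be $q$ and the active stack $a\alpha$. At path $100$ we find $\op{sym}_a$, which jumps to entry $a$ of $\op{Row}_q$, that is, to $p_{q,a}$.

A fetch moves the old environment to path $1$. Hence, during a fixed sequence of fetches, every subtree of every earlier environment remains available at a path known in advance. This includes the earlier environments themselves.

The program $p_{q,a}$ first prints the required word. A stack tree for $\alpha$ is at path $1010$. To push a letter $b$, the program fetches the current stack tree and then fetches $\op{sym}_b$ from the table. The environment is now itself a stack tree for the longer stack. Once all letters are pushed, the program fetches, in this order, $\op{Table}$, the new inactive stack, the new active stack and the row of the new state. It ends with $\op{jump}(100)$.

The paths used depend only on the transition and on the order of entries in $\op{Table}$, so the definition is not circular.
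\end{proof}

Let $* = \op{sym}_0$ serve as padding. For an input $w$, define a stack tree $B_w$ for $w\bot$ by $B_{aw} = (\op{sym}_a,(B_w,*))$, starting from $B = (\op{sym}_\bot,(*,*))$ for the empty input. The initial configuration is encoded by
\[ \varepsilon_w = (\op{Row}_0,(B_w,(B,(\op{Table},*)))). \]
Let $\sigma$ replace each $h_b$ by $S_{4+b}$, and put
\[ c_0 = \code{\op{jump}(100)}, \qquad u_0 = \op{env}(\rep(\varepsilon_w)), \qquad T_w = \sigma(c_0\,u_0). \]
The term $\rep((\tau_0,\tau_1))$ is a fixed context with one hole for $\rep(\tau_0)$ and one for $\rep(\tau_1)$. Therefore $T_w$ has the form required in Theorem~\ref{th:main}.

We record some syntactic facts. The terms $c_0$ and $u_0$ are built from $S$ and the constants $h_b$ by the operations $S\,x$ and $\pr{x}{y}$. So they are normal forms, and so are $\sigma(c_0)$ and $\sigma(u_0)$. A constant $h_b$ occurs only as the second component of $\pr{\code{p}}{h_b}$, and the largest $S_n$ used in the definitions is $R = S_3$. In particular,
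\begin{equation}\label{eq:absent}
\text{neither $c_0$ nor $u_0$ has a subterm of the form $S_4$, \ $S\,h_b$ \ or \ $h_b\,v$.}
\end{equation}

\section{Analysis}\label{sec:analysis}

\subsection{Instructions}
We start with the common final part of $\op{load}$ and $\op{right}$. It moves a tree from an $\op{env}$ term to the cursor, and recovers the caller's environment from behind a gate.

\begin{lemma}\label{lem:open}
Let $Q = \op{mark}_g\,u$ and $Y \rhd_2 \op{gate}(Q)$. Then for every $o$ we have $\op{env}(o)\,(L\,Y) \To g\,u'$, where $u' \rhd_2 o$ and $u' \rhd_1 u$.
\end{lemma}

\begin{proof}
Let $Z = L\,(S\;\op{val}(o))\,(L\,Y)$. This is a switch with first branch $\pr{\op{val}(o)}{L\,Y}$ and second branch $Y$. Let
\[ J = \pr{R\,Q}{S\,Z}, \qquad W = \pr{L\,o}{J}. \]
These are switches with first branches $Q$ and $J$, respectively. All three switches are also selectors. We compute
\begin{align*}
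\op{env}(o)\,(L\,Y) &\To \Delta\,Z \To Z\,(S\,Z) && \text{Lemmas~\ref{lem:basic}(iv), \ref{lem:send}(ii)}\\
&\To Y\,(S\,Z) \To \op{gate}(Q)\,(S\,Z) && \text{Lemma~\ref{lem:switch}(iii), Proposition~\ref{prop:forward}}\\
&\To Z\,J && \text{Lemma~\ref{lem:gate}(i)}\\
&\To \pr{\op{val}(o)}{L\,Y}\,J \To \op{val}(o)\,J && \text{Lemmas~\ref{lem:switch}(iii), \ref{lem:basic}(i)}\\
&\To \op{ret}\,W \To W\;\op{box}(W) && \text{Lemmas~\ref{lem:basic}(iv), \ref{lem:send}(iv)}\\
&\To J\;\op{box}(W) \To Q\;\op{box}(W) && \text{Lemma~\ref{lem:switch}(iii)}\\
&\To g\,\pr{W}{V} && \text{Lemma~\ref{lem:mark}(ii)}.
\end{align*}
For $u' = \pr{W}{V}$ the grammars give $u' \rhd_2 W \rhd_2 o$ and $u' \rhd_1 W \rhd_1 J \rhd_1 Q \rhd_1 u$.
\end{proof}

\begin{prop}\label{prop:ops}
Let $g$ be any term.
\begin{enumerate}[(i)]
\item If $u$ stores $\varepsilon$, then $\op{load}(g)\,u \To g\,u'$, where $u'$ holds $(\varepsilon,\varepsilon)$.
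\item If $u$ holds $((\tau_0,\tau_1),\varepsilon)$, then $\op{left}(g)\,u \To g\,u'$, where $u'$ holds $(\tau_0,\varepsilon)$.
\item If $u$ holds $((\tau_0,\tau_1),\varepsilon)$, then $\op{right}(g)\,u \To g\,u'$, where $u'$ holds $(\tau_1,\varepsilon)$.
\item If $u$ holds $(\tau,\varepsilon)$, then $\op{store}(g)\,u \To g\,u'$, where $u'$ stores the tree $(\tau,\varepsilon)$.
\item If $u$ holds $([p],\varepsilon)$, then $\op{call}\;u \To \code{p}\,u'$, where $u'$ stores $\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Throughout, let $Q = \op{mark}_g\,u$ and $Y = \op{gate}(Q)$. In (ii) and (iii) we have $Q \rhd_2 u \rhd_2 \op{pair}(s)$ for some $s$ holding $(\tau_0,\tau_1)$. We then put $s' = \op{mark}_{\op{enter}}\,s$. By Proposition~\ref{prop:forward} and Lemma~\ref{lem:basic}(v), for every selector $k$,
\begin{equation}\label{eq:pair}
Q\,(S\,k) \To \op{pair}(s)\,(S\,k) \To \op{ret}\,\pr{k}{\pr{s'}{S\,k}}.
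\end{equation}

(i) We have $Q \rhd_1 u \rhd_1 \op{env}(o)$ for some $o$ representing $\varepsilon$. Since $Y$ is a switch with first branch $Q$,
\[ \op{load}(g)\,u \To \op{enter}\,Y \To Y\,(L\,Y) \To Q\,(L\,Y) \To \op{env}(o)\,(L\,Y). \]
Lemma~\ref{lem:open} gives the claim.

(ii) Let $k = R\,Q$ and $W = \pr{k}{\pr{s'}{S\,k}}$. The term $W$ is a switch with first branch $Q$. By Lemma~\ref{lem:send}(iii) and~\eqref{eq:pair},
\[ \op{left}(g)\,u \To (R \seq \Delta)\,Q \To Q\,(S\,k) \To \op{ret}\,W. \]
By Lemmas~\ref{lem:send}(iv), \ref{lem:switch}(iii) and~\ref{lem:mark}(ii),
\[ \op{ret}\,W \To W\;\op{box}(W) \To Q\;\op{box}(W) \To g\,\pr{W}{V}. \]
The term $u' = \pr{W}{V}$ satisfies $u' \rhd_1 Q \rhd_1 u$ and $u' \rhd_2 s' \rhd_2 s$. Hence it holds $(\tau_0,\varepsilon)$.

(iii) Let $k = L\,Y$ and $W = \pr{k}{\pr{s'}{S\,k}}$. This time $W$ is a switch with first branch $\pr{s'}{S\,k}$ and second branch $Y$. By Lemmas~\ref{lem:send}(iii) and~\ref{lem:gate}(ii), and by~\eqref{eq:pair},
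\[ \op{right}(g)\,u \To (L \seq \Delta)\,Y \To Y\,(S\,k) \To Q\,(S\,k) \To \op{ret}\,W. \]
The returning message now goes to the mark inside the pair:
\[ \op{ret}\,W \To W\;\op{box}(W) \To s'\;\op{box}(W) \To \op{enter}\,Y' \To Y'\,(L\,Y'), \]
where $Y' = \pr{W}{V}$. We have $Y' \rhd_1 s' \rhd_1 s \rhd_1 \op{env}(o)$ for some $o$ representing $\tau_1$. Therefore $Y'\,(L\,Y') \To \op{env}(o)\,(L\,Y')$. As $Y' \rhd_2 Y = \op{gate}(Q)$, Lemma~\ref{lem:open} gives the claim.

(iv) Apply Lemma~\ref{lem:basic}(iv). The first three layers of $\op{store}(g)$ turn $u$ into $o = \op{pair}(u)$, which represents $(\tau,\varepsilon)$. The next three turn $o$ into $\op{val}(o)$, and the last three turn $\op{val}(o)$ into $\op{env}(o)$. So we take $u' = \op{env}(o)$.

(v) Let $k = S\,(R\,u)$. By Lemma~\ref{lem:send}(iii), Proposition~\ref{prop:forward} and Lemma~\ref{lem:basic}(v),
\[ \op{call}\;u \To u\,k \To \op{leaf}(\code{p})\,k \To \code{p}\,\pr{R\,u}{S\,k}. \]
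Finally, $\pr{R\,u}{S\,k} \rhd_1 u$.
\end{proof}

\subsection{Simulation}
Suppose that $u$ stores $\varepsilon$, and that a fetch or jump instruction takes a program $p$ in $\varepsilon$ to $p'$ in $\varepsilon'$. Chaining the items of Proposition~\ref{prop:ops} along the path, we get
\begin{equation}\label{eq:instr}
\code{p}\,u \To \code{p'}\,u', \qquad \text{where $u'$ stores $\varepsilon'$,}
\end{equation}
and this takes at least one step. A print instruction is executed by the single head step
\begin{equation}\label{eq:print}
\code{\op{print}(b,p)}\,u \to \code{p}\,u\,(h_b\,u).
\end{equation}

Let $s_0 = c_0\,u_0, s_1, s_2,\ldots$ be the head reduction of $c_0\,u_0$. Let $\omega_j$ be the word obtained by reading the arguments of $s_j$ from right to left and writing $b$ for each one of the form $h_b\,v$.

\begin{prop}\label{prop:trace}
The sequence $s_0,s_1,\ldots$ is infinite, and each $\omega_j$ is a prefix of $\omega_{j+1}$. There are indices $0 = j_0 < j_1 < \ldots$ such that $\omega_{j_n}$ is the word printed by $\MM$ in its first $n$ steps on $w$.
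\end{prop}

\begin{proof}
The term $u_0$ stores $\varepsilon_w$. By Proposition~\ref{prop:machine}, the program $\op{jump}(100)$ runs forever in $\varepsilon_w$ and prints what $\MM$ prints. By induction, the head reduction is a concatenation of reductions~\eqref{eq:instr} and~\eqref{eq:print}, one per instruction. After each instruction the term is $\code{p}\,u$ followed by trailing arguments, and these are never touched again. Let $j_n$ mark the end of the instructions simulating the first $n$ steps of $\MM$.

By~\eqref{eq:absent}, $s_0$ has no subterm of the form $h_b\,v$. Silent steps create no such subterm. A step~\eqref{eq:print} creates one, and places it among the trailing arguments, to the left of all earlier ones. Hence $\omega_j$ lists, in order, the letters printed during the first $j$ head steps.
\end{proof}

\subsection{Soundness and completeness}
Substitution preserves head steps, so $\sigma(s_0), \sigma(s_1),\ldots$ is the normal-order reduction of $T_w$. We must show that neither the substitution, nor reductions inside the trailing arguments, can forge an output letter.

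\begin{lemma}\label{lem:subterms}
Let $M$ and $N$ be normal forms, possibly containing auxiliary constants. Every subterm of a reduct of $M\,N$ is a subterm of $M$, a subterm of $N$, or an application whose right part contains $N$. In particular, in every redex $S\,x\,y\,z$ of such a reduct, $z$ contains $N$.
\end{lemma}

\begin{proof}
Induction over the length of the reduction. The claim is clear for $M\,N$. Suppose that a redex $S\,x\,y\,z$ is contracted. It is not normal, so $z$ contains $N$. Hence the three new subterms $x\,z$, $y\,z$ and $x\,z\,(y\,z)$ satisfy the claim. A subterm properly containing the redex was not normal either, so its right part contained $N$. After the step, that right part is unchanged or contains $z$. All other subterms were present before the step.
\end{proof}

\begin{lemma}\label{lem:read}
If $t$ is an internal reduct of $\sigma(s_j)$, then $\out(t) = \omega_j$.
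\end{lemma}

\begin{proof}
Let $N$ be an argument of $s_j$ and let $N'$ be the corresponding argument of $t$, so that $\sigma(N) \to^* N'$. We claim that $N$ has the form $h_b\,v$ if and only if $N'$ has the form $S_{4+b}\,v'$. The forward implication holds because all redexes of $S_{4+b}\,v'$ lie inside $v'$.

For the converse, consider a step in the reduction $\sigma(N) \to^* N'$ whose result has the form $S_{4+b}\,v'$, and let $x\,z\,(y\,z)$ be the contractum. It cannot lie inside $S_{4+b}$, where the left part of every application is $S$. It cannot be the whole result either. Indeed, we would have $z = S_{3+b}$, whereas $z$ contains $\sigma(u_0)$ by Lemma~\ref{lem:subterms} applied to $T_w$. So the contractum lies inside $v'$, and the term had the same form before the step. Going backwards, we find that $\sigma(N) = S_{4+b}\,v''$ for some $v''$.

The term $N$ is neither $S$ nor a constant, as the left part of each $\sigma(h_i)$ is $S$. Thus $N = N_1\,N_2$ with $\sigma(N_1) = S_{4+b}$. Either $N_1 = h_b$, or $N_1$ contains $S_4$ or some $S\,h_i$. The latter is excluded by~\eqref{eq:absent} and Lemma~\ref{lem:subterms} applied to $c_0\,u_0$.
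\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i),(ii)]
We claim that if $T_w \to^* t$ by a reduction with $i$ head steps, then $t$ is an internal reduct of $\sigma(s_j)$ for some $j \geq i$. We use induction over the length of the reduction. A step other than a head step preserves the claim with the same $j$. Consider a head step $t \to t'$. The term $t$ is obtained from $\sigma(s_j)$ by reducing its arguments, so $\sigma(s_{j+1}) \to^* t'$. By standardization, $t'$ is an internal reduct of $\sigma(s_{j'})$ for some $j' \geq j+1$. This proves the claim.

By Lemma~\ref{lem:read}, $\out(t) = \omega_j$ for some $j \geq i$. Both (i) and (ii) now follow from Proposition~\ref{prop:trace}.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
Only finitely many pieces of code $g$ and $\code{p}$ occur for the fixed machine $\MM$. Consider one of the reductions in Proposition~\ref{prop:ops}, and let $d$ be the height of $u$. Every term named in its proof, including $u'$, is obtained by placing subterms of $u$ in a context of bounded size. Each such term therefore has height at most $d + O(1)$. The reduction consists of a bounded number of applications of Proposition~\ref{prop:forward} and a bounded number of other steps. So it has length $O(d)$.

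The height of $u_0$ is $O(m+1)$, and each step of $\MM$ requires a bounded number of such reductions and print steps. Hence the $i$th step of $\MM$ costs $O(m+i)$ head steps, and $j_n = O(n(n+m))$. Proposition~\ref{prop:trace} and Lemma~\ref{lem:read} finish the proof.
\end{proof}

The bound concerns the number of steps, not the size of the terms written out as trees. If the copies of a duplicated argument are shared, each step adds a bounded number of nodes.

\subsection{Applications}
Let $H$ be the set of $S$-terms whose output contains the letter $2$. With $\CC$ now generating all $S$-terms, $H$ is given by the regular tree grammar
\[ H := H\,\CC \mid \CC\,(S_6\,\CC). \]

\begin{cor}[Universality]\label{cor:universal}
For every partial computable function $f$ on $\{0,1\}^*$ there is an encoding $w \mapsto T_w$, of the form given in Theorem~\ref{th:main}, for which the following are equivalent:
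\begin{enumerate}[(i)]
\item $f(w)$ is defined;
\item the normal-order reduction of $T_w$ enters $H$;
\item some reduction of $T_w$ enters $H$.
\end{enumerate}
Moreover, every reduct $t \in H$ of $T_w$ satisfies $\out(t) = f(w)\,2$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{th:main} to a machine which prints $f(w)\,2$ if $f(w)$ is defined, and prints nothing otherwise.
\end{proof}

The detector $H$ and the decoder $\out$ do not depend on $f$. Taking a universal $f$, we obtain a single term $E$ and three contexts $U$, $D_0$, $D_1$ which suffice for all computations.

\begin{cor}
The set of $S$-terms which reduce to a term in $H$ is $\Sigma^0_1$-complete. The same holds for normal-order reduction.
\end{cor}

\begin{proof}
Both sets are recursively enumerable. Corollary~\ref{cor:universal}, applied to a universal function, reduces the halting problem to each of them.
\end{proof}

Waldmann's theorem~\cite{waldmann} says that the predecessors of the regular language of normal forms again form a regular language. The corollary shows that this does not extend to other regular targets, whose predecessors need not even form a recursive set.

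\section{Conclusion}
We showed that the rule $S\,x\,y\,z \to x\,z\,(y\,z)$, applied in normal order, simulates Turing machines with quadratic overhead in the number of steps. Arguments which cannot be erased are left on the spine, and two regular tree grammars account for the layers that accumulate around live data. Traversing these layers is the only source of the quadratic factor, and we do not know whether linear overhead is possible.

Our result does not settle Barendregt's question whether convertibility of $S$-terms is decidable~\cite{barendregt}. The simulation retains the whole history of a computation, so it gives no way of making two different computations meet in a common reduct.

\end{document}
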